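\documentclass[12pt,oneside]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\NE}{\operatorname{NE}}
\newcommand{\mult}{\operatorname{mult}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{notation}[thm]{Notation}

\title{Classification of del Pezzo surfaces of arbitrary index by their Picard lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{del Pezzo surface, Torelli theorem, cascade}

\begin{document}

\begin{abstract}
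We classify complex del Pezzo surfaces with quotient singularities, of every index and Picard number, by lattice data. The Picard lattice of the minimal resolution, together with its canonical and exceptional classes, determines the surface up to equisingular deformation and Galois conjugation. Each datum belongs to at most two deformation classes, and a numerical criterion decides which data occur. The results hold for all rational del Pezzo surfaces.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

\subsection{Main theorems}

Varieties are defined over $\C$ unless another field is named. By a \emph{del Pezzo surface} we mean a normal projective surface $X$ such that $-K_X$ is $\Q$-Cartier and ample. We study the rational ones, which include all those with quotient singularities.

Existing classifications of these surfaces restrict the index, the singularities or the Picard number, or they assume a torus action. We give one without such restrictions. It consists of a structure theorem, a Torelli theorem and an existence criterion.

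Call a smooth projective rational surface $Y$ \emph{big} if $-K_Y$ is big. Let $N(Y)$ denote the set of irreducible curves on $Y$ of self-intersection at most $-2$, and also their sum. The minimal resolution $Y$ of a rational del Pezzo surface $X$ is big, and $N(Y)$ is its exceptional divisor. We call a $(-1)$-curve $C\subset Y$ \emph{simple} if either $C\cdot N(Y)\le 1$, or $C\cdot N(Y)=2$ and $C$ meets two disjoint members of $N(Y)$.

\begin{thm}\label{structure}
The big surfaces with no simple curve are $\pr^2$, the Hirzebruch surfaces $\F_n$ with $n\ne1$, and the five surfaces in Table \ref{main_table}. Thus the minimal resolution of every rational del Pezzo surface is reduced to one of these by successive contractions of simple curves.
\end{thm}

\begin{table}[htb]
\caption{The five sporadic surfaces}\label{main_table}
\small\renewcommand{\arraystretch}{1.4}
\begin{tabular}{c|c|c|c|c|c|c}
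Name & singularities of $X$ & $K_X^2$ & $d$ & $R$ & case & field\\ \hline\hline
$\Sigma_1$ & $4A_2$ & $1$ & 3 & $3A_2$ & (ii) & $\Q(\sqrt{-3})$\\
$\Sigma_2$ & $2A_3+A_1+\frac15(1,2)$ & $\frac25$ & 2 & $2A_3+A_1$ & (ii) & $\Q(\sqrt{-1})$\\
$\Sigma_3$ & $2A_4+\frac13(1,1)$ & $\frac13$ & 1 & $2A_4$ & (i) & $\Q(\sqrt5)$\\
$\Sigma_4$ & $2A_4+\frac17(1,2)$ & $\frac17$ & 1 & $2A_4$ & (ii) & $\Q(\zeta_5)$\\
$\Sigma_5$ & $A_5+A_2+A_1+\frac17(1,2)$ & $\frac17$ & 1 & $A_5+A_2+A_1$ & (ii) & $\Q(\sqrt{-3})$
\end{tabular}
\end{table}

\begin{notation}
Each $\Sigma_i$ is the minimal resolution of a del Pezzo surface $X$ of Picard number one. To construct it, take a weak del Pezzo surface of degree $d$ whose $(-2)$-curves have type $R$, and an irreducible nodal anticanonical curve on it. In case (i), blow up the node. In case (ii), also blow up one of the two points where the strict transform meets the exceptional curve. The last column is explained in Proposition \ref{seeds}. To $\pr^2$ and $\F_n$ we attach the field $\Q$.
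\end{notation}

The \emph{lattice datum} of $X$ is the lattice $\Pic Y$ together with $K_Y$ and the set of classes of $N(Y)$. Deformations are always equisingular: \emph{deformation equivalence} is generated by smooth families of minimal resolutions of del Pezzo surfaces, over smooth connected bases, in which the exceptional curves form smooth families. It preserves the lattice datum. So does \emph{Galois conjugation}, that is, base change by an automorphism of the field $\C$.

\begin{thm}\label{torelli}
Two rational del Pezzo surfaces have isomorphic lattice data if and only if one is deformation equivalent to a Galois conjugate of the other. The surfaces with a given lattice datum form at most two deformation classes. This bound is attained by surfaces with quotient singularities.
\end{thm}

The next theorem determines the data that occur. Its terms are defined in Subsection \ref{prelim}, and both conditions are finite computations in the lattice (Remark \ref{finite}). It omits only the surfaces with $\rho(Y)\le2$, namely $\pr^2$, $\F_0$, $\F_1$ and $\pr(1,1,n)$.

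\begin{thm}\label{existence}
Let $N\subset I_r$, $r\ge2$, be a configuration with negative definite intersection matrix. Let $P$ be the orthogonal projection of $-K$ to $N^\perp\otimes\Q$. Then $N=N(Y)$ for the geometrically marked minimal resolution $Y$ of some rational del Pezzo surface if and only if
\begin{enumerate}
\item[(a)] $P^2>0$, and $P\cdot C>0$ for every exceptional class $C$; and
\item[(b)] $N$ is admissible.
\end{enumerate}
\end{thm}

The dual graph of $N$ shows whether the singularities are quotient singularities, and in that case it gives their types and the index. The theorems therefore apply to any prescribed index or set of quotient singularities. We do not tabulate the resulting lists for particular indices.

\begin{corollary}\label{fields}
Every deformation class of rational del Pezzo surfaces is parametrized by one family over an irreducible rational variety. It contains a surface defined over $\Q(\sqrt{-1})$, $\Q(\sqrt{-3})$ or $\Q(\zeta_5)$.
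\end{corollary}

\subsection{Earlier results and this work}

\subsubsection{Gorenstein index}
Del Pezzo surfaces with quotient singularities are classified for index one \cite{DV,HW}, index two \cite{AN,Nak} and index three \cite{FY}. Du Val's description by root systems, and that of Alexeev and Nikulin by K3 lattices, are the models for Theorems \ref{torelli} and \ref{existence}. Surfaces with a torus action are treated for higher indices in \cite{HHS}.

\subsubsection{Types of singularities}
Reid and Suzuki \cite{RS} introduced cascades of blow-ups at general points. These organize the classifications for $\frac13(1,1)$-points \cite{CH}, for a single $\frac1k(1,1)$-point \cite{CP}, and for $\frac13(1,1)$- and $\frac14(1,1)$-points \cite{Mi}. Miura's paper is our starting point. It follows extremal contractions down to a list of minimal surfaces, and this list depends on the singularities allowed. By contracting simple curves on the resolution instead, we obtain a single list for all singularities.

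\subsubsection{Picard number}
Surfaces of Picard number one were studied by Keel and McKernan \cite{KM}, and Lacini \cite{La} arranged those with quotient singularities in series. The closest work to ours is that of Palka and Pe\l ka \cite{PP1,PP2}. For Picard number one, they settle existence and uniqueness when some $\pr^1$-fibration has degree at most three on $N(Y)$, and when the surface has a ``descendant with elliptic boundary''. Their elementary swaps are close relatives of our contractions. The surfaces $\Sigma_i$ have such descendants and are not new. What is new is that they are the only exceptions, and the consequences of this for all Picard numbers.

\subsubsection{Methods}
Lemma \ref{opposite} is a version of the two ray game used in \cite{KM,Mi}. The use of Bogomolov--Sommese vanishing to remove obstructions follows Hacking and Prokhorov \cite{HP}. The period homomorphism in Subsection \ref{periods} is that of the Torelli theorem for anticanonical pairs \cite{Lo,GHK}.

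\subsection{Preliminaries}\label{prelim}

A \emph{negative curve} is an irreducible curve of negative self-intersection. We use the following known facts.

\smallskip\noindent{\bf (F1)} \cite[Theorem 2.1, Lemmas 2.3, 2.5, 2.6]{TVV}. On a big surface $Y$ the cone of curves $\NE(Y)$ is rational polyhedral. A nonzero nef divisor $M$ is semiample and satisfies $K_Y\cdot M<0$. A connected reduced curve orthogonal to $M$ has arithmetic genus zero, so it is a simple normal crossing tree of smooth rational curves.

In particular, negative curves are smooth and rational. If $\rho(Y)\ge3$, they generate $\NE(Y)$. Their union then supports an ample divisor and is connected.

\smallskip\noindent{\bf (F2)} \cite[Corollary 6.9]{EV}. If $D$ is a simple normal crossing divisor on a smooth projective surface, then $\Omega^1(\log D)$ has no big invertible subsheaf.

\smallskip\noindent{\bf (F3)} A singular fiber of a $\pr^1$-fibration is a simple normal crossing tree containing a $(-1)$-curve. Such a curve meets at most two other components. If it has multiplicity one, it meets only one, and the fiber contains a second $(-1)$-curve.

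\smallskip
For $r\ge2$ let $I_r$ be the lattice with orthogonal basis $h,e_1,\dots,e_r$, where $h^2=1$ and $e_i^2=-1$. Put $K=-3h+\sum e_i$. The group $W_r$ is generated by the permutations of the $e_i$ and, if $r\ge3$, the reflection in $h-e_1-e_2-e_3$. The \emph{exceptional classes} are the $W_r$-translates of $e_1$ and $h-e_1-e_2$. They form one orbit if $r\ge3$.

\smallskip\noindent{\bf (F4)} \cite{Nag,Ha}. A smooth rational surface $Y$ with $\rho(Y)=r+1\ge3$ deforms to the blow-up of $\pr^2$ at $r$ very general points. The resulting isometries $I_r\cong\Pic Y$ are the \emph{geometric markings}. They are preserved by $W_r$, by deformation, by blowing up, and by contracting a $(-1)$-curve of class $e_r$. Every exceptional class is effective, every $(-1)$-curve has exceptional class, and distinct exceptional classes meet nonnegatively.

\begin{definition}
A \emph{configuration} is a finite set $N\subset I_r$ such that $E^2\le-2$, $E^2+K\cdot E=-2$ and $E\cdot E'\ge0$ for all $E\in N$ and $E'\in N\setminus\{E\}$.

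An exceptional class $C$ is \emph{simple for $N$} if there is a set $T\subset N$ of at most two mutually orthogonal classes such that $C\cdot E=1$ on $T$, $C\cdot E=0$ on $N\setminus T$, and $E+C$ is exceptional for each $E\in T$ with $E^2=-2$.

If $r\ge3$, move such a $C$ to $e_r$ by $W_r$. The \emph{reduction} of $N$ is the configuration in $I_{r-1}$ formed by $N\setminus T$ and the classes $E+C$ with $E\in T$ and $E^2\le-3$.

We call $N$ \emph{admissible} if a sequence of reductions, possibly empty, leads to $N(Y)$ for a geometrically marked surface $Y$ which has $\rho(Y)=3$ or is one of $\Sigma_1,\dots,\Sigma_5$.
\end{definition}

\subsection{The strategy for the proofs}

\noindent{\bf Step 1: Contractions.} Section \ref{contractions} shows how faces of $\NE(Y)$ produce simple curves, and proves a vanishing theorem.

\noindent{\bf Step 2: Minimal surfaces.} In Section \ref{minimal} we show that a surface with $\rho\ge3$ and no simple curve has no vector fields. Riemann--Roch then leaves room for at most two curves of self-intersection less than $-2$. This leads to an anticanonical cycle and to Table \ref{main_table}.

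\noindent{\bf Step 3: Families.} The point to which a simple curve is contracted varies in an irreducible set. Section \ref{families} deduces uniqueness up to conjugation.

\noindent{\bf Step 4: Constructions.} Section \ref{constructions} reverses the reductions. A dimension count removes unwanted negative curves.

\noindent{\bf Step 5: Distinction.} Section \ref{distinction} compares Galois conjugates and obtains the sharp bound of two.

\section{Contractions between big surfaces}\label{contractions}

In this section $Y$ is big, $K=K_Y$, $N=N(Y)$, and $-K=P+\Delta$ is the Zariski decomposition. The contraction of a $(-1)$-curve on $Y$ is again a big surface.

\begin{lemma}\label{face}
Let $Z$ be a reduced curve orthogonal to a nonzero nef divisor, and let $C\subset Z$ be a $(-1)$-curve. Then $C\cdot(Z-C)\le2$. If equality holds, $C$ meets two disjoint components of $Z-C$.
\end{lemma}

\begin{proof}
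Contract $C$. The nef divisor descends, so by (F1) the image of $Z$ is a disjoint union of simple normal crossing trees. Hence at most two of its components pass through the image of $C$. They are smooth, and if there are two, they meet transversally there and nowhere else.
\end{proof}

For a set $N'$ of classes put $c(N')=\sum_{E\in N'}(-E^2-1)$.

\begin{lemma}\label{vanishing}
We have $P\cdot E=0$ for all $E\in N$. Thus $N$ is a negative definite disjoint union of simple normal crossing trees. Moreover
\[
H^2(T_Y(-\log N))=0,\qquad \chi(T_Y(-\log N))=2K^2-10+c(N).
\]
The natural map $H^1(T_Y)\to\bigoplus_{E\in N}H^1(\mathcal O_E(E))\cong\C^{c(N)}$ is surjective, and $H^2(T_Y)=0$.
\end{lemma}

\begin{proof}
If $E$ is a component of $\Delta$, then $P\cdot E=0$. Otherwise $0\le P\cdot E=-K\cdot E-\Delta\cdot E\le0$. The description of $N$ follows from (F1) and the Hodge index theorem.

The group $H^2(T_Y(-\log N))$ is dual to $\operatorname{Hom}(\mathcal O(-K),\Omega^1_Y(\log N))$, which vanishes by (F2). The rest follows from $\chi(T_Y)=2K^2-10$ and the exact sequence $0\to T_Y(-\log N)\to T_Y\to\bigoplus\mathcal O_E(E)\to0$.
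\end{proof}

\begin{lemma}\label{exc}
An exceptional class $C$ with $C\cdot E\ge0$ for all $E\in N$ is the class of a $(-1)$-curve.
\end{lemma}

\begin{proof}
As $C$ is effective and $C^2<0$, there is a negative curve $C'$ with $C\cdot C'<0$. It is not in $N$, so it is a $(-1)$-curve. By (F4), $C=C'$.
\end{proof}

\begin{remark}\label{model}
If $Y$ is the minimal resolution of a del Pezzo surface $X$, then $P$ is the pullback of $-K_X$, which is the projection of $-K$ to $N^\perp\otimes\Q$. Conversely, suppose that this projection has positive square and is positive on all curves outside $N$. By (F1) a multiple of it defines a morphism $Y\to X$ contracting exactly $N$. This is the minimal resolution of a del Pezzo surface.
\end{remark}

\section{Minimal surfaces}\label{minimal}

We prove Theorem \ref{structure}. It is clear for $\rho\le2$. If $\rho=3$, the negative curves are a section and the two components of a fiber, and these two components are simple. So, up to Proposition \ref{seeds}, let $Y$ be a big surface with $\rho(Y)\ge4$ and no simple curve. We keep the notation $K,N,P,\Delta$, and let $n$ be the number of curves in $N$. Two members of $N$ which meet are called \emph{neighbors}.

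\subsection{Two ray games}

\begin{lemma}\label{opposite}
\begin{enumerate}
\item We have $\rho(Y)=n+1$ and $\Delta=\sum_{E\in N}\delta_EE$. Every $(-1)$-curve $C$ satisfies $\Delta\cdot C<1$.
\item For each $A\in N$ there is a nef divisor $M_A$ which is positive on $A$ and orthogonal to $N-A$ and to some $(-1)$-curve. We call the $(-1)$-curves orthogonal to $M_A$ \emph{opposite} to $A$. Each of them meets $A$.
\item If $M_A^2=0$, then $M_A$ defines a $\pr^1$-fibration whose fiber $f$ satisfies $A\cdot f\ge3$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By Lemma \ref{face}, a proper face of $\NE(Y)$ containing $N$ contains no $(-1)$-curve. Apply this to the face cut out by $P$ and to a facet containing it. It follows that $N$ generates a facet, and that $1-\Delta\cdot C=P\cdot C>0$ for every $(-1)$-curve $C$. In particular $\Delta$ is supported on $N$. The members of $N$ are linearly independent, so $n=\rho(Y)-1$.

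(2) The curves of $N-A$ generate a face of codimension two. It lies in exactly one other facet, and we let $M_A$ define that facet. The facet does not contain $A$, so it contains a $(-1)$-curve. An opposite curve disjoint from $A$ would be simple by Lemma \ref{face}.

(3) The fibration exists by (F1). The sum over the singular fibers of the number of components minus one is $\rho(Y)-2=n-1$. This is also the number of vertical members of $N$. So each singular fiber has exactly one $(-1)$-curve $C$, and its multiplicity is at least two.

Suppose $A\cdot f\le2$. Then $A\cdot f=2$, $A\cdot C=1$, the multiplicity of $C$ is two, and $A$ meets no other component of the fiber. Since $C$ is not simple, it meets two other components $F,G$. They have multiplicity one because $f\cdot C=0$. After $C$ is contracted, both become $(-1)$-curves by (F3). Hence the fiber is $F+2C+G$.

Let $k$ be the number of singular fibers. The double cover $A\to\pr^1$ is ramified over each of them, so $k\le2$. The class $K+A+f$ is orthogonal to $A$ and to all components of fibers, so it is zero. Therefore $A^2=(K+f)^2=K^2-4=4-2k\ge0$, a contradiction.
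\end{proof}

\begin{lemma}\label{cycle}
Let $C$ be opposite to $A$, and assume that the members of $N-A$ meeting $C$ are $(-2)$-curves. Then $C\cdot A\ge2$, or $C$ meets a neighbor of $A$.
\end{lemma}

\begin{proof}
Otherwise $C\cdot A=1$. Since $C$ is not simple, Lemma \ref{face} shows that it meets two $(-2)$-curves $F,G$, disjoint from each other and from $A$. The divisor $f=F+2C+G$ satisfies $f^2=0$, $K\cdot f=-2$ and $M_A\cdot f=0$. By the Hodge index theorem $M_A^2=0$ and $f$ is a fiber. But $A\cdot f=2$, contrary to Lemma \ref{opposite}(3).
\end{proof}

\subsection{Vector fields}

\begin{lemma}\label{disjoint}
The surface $Y$ contains two disjoint $(-1)$-curves.
\end{lemma}

\begin{proof}
Suppose not. Since $Y$ dominates a surface with $\rho=3$, it has a $\pr^1$-fibration with a negative section $\sigma$. There can be only one singular fiber, and it has $n\ge3$ components. Two adjacent $(-1)$-curves would form a whole fiber, so the fiber contains just one $(-1)$-curve $C$. Its multiplicity is at least two, so $\sigma$ is disjoint from $C$. By our assumption $\sigma\in N$. The other $n-1$ members of $N$ lie in the fiber, and $C$ is simple by (F3), a contradiction.
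\end{proof}

\begin{proposition}\label{nofields}
$H^0(T_Y)=0$.
\end{proposition}

\begin{proof}
Otherwise the linear algebraic group $\operatorname{Aut}^0(Y)$ contains $\mathbb G_a$ or $\mathbb G_m$. All negative curves are invariant. We show that any two $(-1)$-curves meet, which contradicts Lemma \ref{disjoint}.

\smallskip\noindent{\bf Case 1: $\mathbb G_a$ acts.}
The closures of general orbits form a pencil. Let $g\colon\widetilde Y\to Y$ be the minimal resolution of its base points. The action lifts to $\widetilde Y$, and the pencil becomes a $\pr^1$-fibration whose general fiber has exactly one fixed point. Hence there is at most one horizontal invariant curve $\sigma$, and it is a section.

If $g$ were an isomorphism, (F3) would give a vertical $(-1)$-curve meeting no horizontal negative curve, and it would be simple. So $g$ is not an isomorphism. By minimality every $g$-exceptional $(-1)$-curve is horizontal. Thus there is a single base point $p$, and $\sigma\subset g^{-1}(p)$. The strict transforms of the negative curves of $Y$ are vertical.

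Let $C\subset Y$ be a $(-1)$-curve with $p\notin C$. By (F3) we have $C\cdot N\le2$, and in the case of equality $C$ meets two curves $F,G\in N$ which can meet only at $p$. If they did, then $C$, $F$, $G$ and $g^{-1}(p)$ would give a cycle in the tree formed by $\sigma$ and the singular fibers. So $C$ would be simple. Hence all $(-1)$-curves contain $p$.

\smallskip\noindent{\bf Case 2: $\mathbb G_m$ acts.}
We recall the structure of such an action \cite{OW}. The fixed locus consists of a source and a sink, each a point or a curve, and finitely many saddle points. Every nonfixed invariant curve belongs to a unique chain $\Gamma_1,\dots,\Gamma_k$ of orbit closures running from the source to the sink. Consecutive members meet transversally at saddle points. Different chains meet only at an isolated source or sink.

Consequently a nonfixed $(-1)$-curve which contains neither an isolated source nor an isolated sink meets exactly two invariant curves. It meets them transversally and they are disjoint, so it would be simple. Thus
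\begin{equation}\label{ends}
\text{every nonfixed $(-1)$-curve contains an isolated source or sink.}
\end{equation}

Suppose that some chain consists of negative curves. Let $w_j>0$ be the tangent weight of $\Gamma_j$ at its initial point. Let $-w_0$ be the normal weight of $\Gamma_1$ at its initial point, and $w_{k+1}$ the normal weight of $\Gamma_k$ at its end point. Then $w_0,w_{k+1}\le0$, with strict inequality at an isolated source or sink. Computing degrees of normal bundles from the weights gives
\[
-\Gamma_j^2\,w_j=w_{j-1}+w_{j+1}\qquad(1\le j\le k).
\]
Take the first $j$ at which $w_j$ is maximal. Then $w_{j-1}<w_j$ and $w_{j+1}\le w_j$. It follows that $\Gamma_j^2=-1$, $w_{j-1}\ge0$ and $w_{j+1}>0$, which contradicts \eqref{ends}.

The union of the negative curves is connected, so it cannot meet both the source and the sink. Say it misses the sink. By \eqref{ends}, every $(-1)$-curve is the source or contains the isolated source. Hence any two of them meet.
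\end{proof}

\subsection{Bounds for the singularities}

The equations $(K+\Delta)\cdot E=0$ read
\begin{equation}\label{coeff}
b_E\delta_E=b_E-2+\sum_{E'\text{ a neighbor of }E}\delta_{E'},\qquad b_E:=-E^2 .
\end{equation}
By Lemma \ref{opposite}(1) and (2), all $\delta_E$ are less than $1$. So \eqref{coeff} gives
\begin{equation}\label{lower}
\delta_E\ge1-2/b_E,\qquad \delta_E\ge\delta_{E'}/2\ \text{ for each neighbor $E'$ of $E$}.
\end{equation}

\begin{proposition}\label{bound}
We have $\delta_E<\frac23$ for all $E\in N$. The number $s=\sum_{E\in N}(b_E-2)$ is at most $2$, and $K^2=1-s$.
\end{proposition}

\begin{proof}
Suppose $\delta_A\ge\frac23$, and let $C$ be opposite to $A$. Since $\Delta\cdot C<1$, we have $C\cdot A=1$, and $C$ meets no other curve with coefficient at least $\frac13$. By \eqref{lower}, the other members of $N$ meeting $C$ are $(-2)$-curves which are not neighbors of $A$. This contradicts Lemma \ref{cycle}.

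We have $K^2=9-n$ and $c(N)=n+s$. By Lemma \ref{vanishing} and Proposition \ref{nofields},
\[
0\ge\chi(T_Y(-\log N))=K^2+s-1.
\]
On the other hand $0<P^2=K^2+\sum\delta_E(b_E-2)\le K^2+\frac23s$. Thus $-\frac23s<K^2\le1-s$, which gives both assertions.
\end{proof}

\begin{lemma}\label{two3}
The surface $Y$ does not contain two $(-3)$-curves.
\end{lemma}

\begin{proof}
Suppose that $A,B$ are $(-3)$-curves. The other members of $N$ are then $(-2)$-curves, $K^2=-1$ and $n=10$. Also $\delta_A+\delta_B=1+P^2>1$, and we may assume that $x:=\delta_A>\frac12$. No $(-1)$-curve meets $A$ twice, and none meets both $A$ and $B$.

Choose $C$ opposite to $A$. If $M_A^2=0$, choose it in the fiber containing $B$. By Lemma \ref{cycle}, $C$ meets a $(-2)$-curve $F$ which is a neighbor of $A$. It meets no third curve $F'\in N$, since $F+2C+F'$ would be a whole fiber not containing $B$. Put $Z=A+F+C$.

Contract $C$ and then $F$. On the resulting surface the canonical class $\bar K$ and the image $\bar A$ of $A$ satisfy $\bar K^2=1$ and $\bar A^2=-\bar K\cdot\bar A=2$. By Riemann--Roch, $\bar K+\bar A$ is effective. It is orthogonal to $\bar A$, so its components are negative curves disjoint from $\bar A$. One of them is a $(-1)$-curve $C'$, because $\bar K\cdot(\bar K+\bar A)=-1$. The class $\bar K+\bar A-C'$ has square zero and is orthogonal to $\bar A$, so it vanishes. On $Y$ this says that $C'$ is disjoint from $Z$ and
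\begin{equation}\label{adjoint}
C'\sim K+Z .
\end{equation}
Hence $C'\cdot E=K\cdot E+(A+F)\cdot E$ for $E\in N\setminus\{A,F\}$.

We now determine the connected component of $N$ containing $A$, using \eqref{coeff} and \eqref{lower}. Put $y=\delta_F$. Then $x+y=\Delta\cdot C<1$, so $y<\frac12$. Since $3x>1+y$, the curve $A$ has a neighbor $G\ne F$. A third neighbor would give $3x\ge1+\frac32x$, contrary to $x<\frac23$.

If $G=B$, then $3\delta_B\ge1+x>\frac32$ and $C'\cdot B=2$. If $G$ is a neighbor of $B$, then $2\delta_G\ge x+\delta_B>1$ and $3\delta_B\ge1+\delta_G>\frac32$, while $C'$ meets both $G$ and $B$. Either case contradicts $\Delta\cdot C'<1$. So $G$ and $B$ are disjoint.

As $C'$ is not simple, $F$ must have a neighbor $G'\ne A$. From $1>2y\ge x+\delta_{G'}$ we get $G'\ne B$ and $y\ge\frac23x$. There are no further neighbors, for the following reasons.
\begin{itemize}
\item A third neighbor of $F$ gives $2y\ge x+y$, contrary to $y<x$.
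\item A second neighbor of $G$ gives $\delta_G\ge\frac23x$. Then $3x\ge1+\frac43x$, so $x\ge\frac35$ and $x+y\ge1$.
\item A second neighbor of $G'$ gives $\delta_{G'}\ge\frac23y$ and $y\ge\frac34x$. Then $3x\ge1+\frac54x$, so $x\ge\frac47$ and $x+y\ge1$.
\end{itemize}
Thus the chain $G,A,F,G'$ is a connected component of $N$.

The chain $f=C+F+G'+C'$ is a fiber of a $\pr^1$-fibration. The curves $A,B,G$ are horizontal, and $G$ is a section. The five remaining members of $N$ are disjoint from $f$. Let $\Phi$ be a fiber containing one of them. The component of $\Phi$ meeting $G$ is not in $N$, so it is a $(-1)$-curve of multiplicity one. By (F3), $\Phi$ contains another $(-1)$-curve $L$, and $L\cdot G=0$. Since $K\cdot\Phi=-2$ and $\Phi$ consists of $(-1)$- and $(-2)$-curves, $L$ has multiplicity one. So it meets just one other component of $\Phi$, and this is not a neighbor of $A$. By \eqref{adjoint}, $L\cdot A=L\cdot Z=1$, and therefore $L\cdot B=0$. Thus $L$ is simple, a contradiction.
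\end{proof}

\subsection{Anticanonical cycles and lattice theory}\label{periods}

By Proposition \ref{bound} and Lemma \ref{two3}, there is a curve $A\in N$ with $b:=-A^2\in\{2,3,4\}$ such that $N-A$ consists of $(-2)$-curves and $K^2=3-b$. Let $C$ be opposite to $A$. Lemma \ref{cycle} leaves two cases.

\smallskip\noindent{\bf Case (i): $C\cdot A\ge2$.} Then $b\le3$ and $C\cdot A=2$. For $b\ge3$ this follows from $\Delta\cdot C<1$ and \eqref{lower}. For $b=2$, the class $K+A+C$ is orthogonal to $K$, so its square $2\,C\cdot A-4$ is nonpositive. Put $D=A+C$, $H=A+2C$ and $d=H^2=4-b$.

\smallskip\noindent{\bf Case (ii): $C\cdot A=C\cdot F=1$ for a neighbor $F$ of $A$.} Put $D=A+F+C$, $H=A+2F+3C$ and $d=H^2=5-b$.

\smallskip
In both cases $K+D$ is orthogonal to all components of $D$, and its square is $K^2+K\cdot D=0$. Since $H^2>0$, we get $D\sim-K$. The set $R$ of members of $N$ not contained in $D$ is therefore disjoint from $D$. Contract $C$, and then $F$ in case (ii). We obtain a weak del Pezzo surface $S$ of degree $d\le3$ with an irreducible singular anticanonical curve $\bar A$. Its $(-2)$-curves are the $9-d$ members of $R$.

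Let $Q=K_S^\perp$, the root lattice $E_{9-d}$, and let $\varphi\colon Q\to\Pic^0(\bar A)$ be the restriction map. The roots in $\ker\varphi$ are exactly the roots in $\Z R$. Indeed, if $\varphi(\alpha)$ is trivial and $-\alpha$ is not effective, then $H^1(K_S+\alpha)=0$ by Riemann--Roch. A nonzero section of $\alpha$ on $\bar A$ then lifts to $S$, so $\alpha$ is a sum of $(-2)$-curves.

As $\Z R$ has finite index in $Q$, the image of $\varphi$ is finite. If $\bar A$ is cuspidal, $\varphi$ is trivial. If $\bar A$ is nodal, a choice of branch at the node identifies $\Pic^0(\bar A)$ with $\C^*$, and the other branch gives the inverse identification.

We use the theorem of Borel and de Siebenthal \cite{BdS} in the following form. A nontrivial character of $Q$ whose kernel contains a set of roots of full rank is Weyl conjugate to a character which sends one simple root $\alpha$ to $\exp(2\pi i/m)$ and the other simple roots to $1$. Here $m$ is the coefficient of $\alpha$ in the highest root. The roots in the kernel span a sublattice with quotient $\Z/m$, and their diagram is the extended Dynkin diagram with $\alpha$ deleted. So $\varphi$ is a faithful character of $Q/\Z R\cong\Z/m$, and $R$ is one of the types in Tables \ref{main_table} and \ref{weights}.

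Write $\|\lambda\|^2=-\lambda^2$ on $Q\otimes\Q$, and let $\omega_E$ ($E\in R$) be the fundamental weights of $R$ for this positive form. A $(-1)$-curve $L\ne C$ on $Y$ satisfies $L\cdot D=1$. Its image $\bar L$ on $S$ has degree $t=\bar A\cdot\bar L$, where $t=1$ if $L$ meets $A$, $t=3$ if $L$ meets $C$ in case (ii), and $t=2$ otherwise. Moreover $\bar L^2=t-2$, so
\begin{equation}\label{norm}
\bar L=\frac td\bar A-\lambda,\qquad \lambda=\sum_{E\in R}(L\cdot E)\,\omega_E,\qquad \|\lambda\|^2=\frac{t^2}d-t+2 .
\end{equation}

Conversely, let $\lambda$ be a dominant weight with this norm such that $\bar L$ is integral. If $t=1$, then $\bar L$ is a $(-1)$-curve by Lemma \ref{exc}. It misses the singular point of $\bar A$, and its strict transform is simple if $\lambda$ is a fundamental weight. If $t=2$, then $\bar L$ is the class of a conic bundle. The fiber through the singular point of $\bar A$ is smooth, since no negative curve contains that point. In case (i) its strict transform is a $(-1)$-curve disjoint from $A$. It is simple if $\lambda$ is a sum of two distinct nonadjacent fundamental weights.

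\begin{table}[htb]
\caption{Weights which give simple curves}\label{weights}
\small\renewcommand{\arraystretch}{1.25}
\begin{tabular}{c|l|c|l}
$d$ & $R$ & $t$ & $\lambda$, a weight of the first summand\\ \hline\hline
1 & $E_8$, $E_7+A_1$, $E_6+A_2$, $D_8$, $D_5+A_3$ & 1 & the highest root\\
1 & $A_8$ & 1 & $\omega_3$\\
1 & $A_7+A_1$ & 1 & $\omega_4$\\
2 & $E_7$ & 1 & the minuscule weight\\
2 & $D_6+A_1$ & 1 & one of the half-spin weights\\
2 & $A_7$ & 1 & $\omega_2$\\
2 & $A_5+A_2$ & 1 & $\omega_3$\\
3 & $E_6$ & 1 & one of the minuscule weights\\
3 & $A_5+A_1$ & 1 & one of $\omega_2,\omega_4$\\ \hline
1 & $A_5+A_2+A_1$, case (i) & 2 & $\omega_2+\omega_4$\\
2 & $A_3+A_3+A_1$, case (i) & 2 & $\omega_1+\omega_3$
\end{tabular}
\end{table}

Table \ref{weights} therefore excludes everything outside Table \ref{main_table}. To check it, recall that $\langle\omega_i,\omega_j\rangle=i(k+1-j)/(k+1)$ in $A_k$ for $i\le j$. Integrality of $\bar L$ means that $\lambda\in Q$ if $d\mid t$, and that $\lambda$ lies in a prescribed nonzero coset of $Q^*/Q\cong\Z/d$ otherwise. With suitable numbering, $Q/\Z R$ is generated by $\omega_3$ for $A_8$, by $\omega_4$ for $A_7$, by $(\omega_2,\omega_1)$ for $A_7+A_1$ and $A_5+A_2$, by $(\omega_3,\omega_1)$ for $A_5+A_1$, and by a half-spin weight paired with $\omega_1$ for $D_6+A_1$.

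In the five remaining cases there is no simple curve. The curve $C$ is not simple. For another simple curve $L$, the weight $\lambda$ would be zero or fundamental if $L$ meets $D-C$. It would be a sum of at most two distinct nonadjacent fundamental weights if $L$ meets $C$. For $\Sigma_1,\dots,\Sigma_5$ respectively:
\begin{itemize}
\item a fundamental weight has $\|\lambda\|^2\le\frac23,1,\frac65,\frac65,\frac32$, whereas \eqref{norm} requires at least $\frac43,\frac32,2,2,2$;
\item a sum of two as above has $\|\lambda\|^2\le\frac43,2,\frac{14}5,\frac{14}5,4$, whereas \eqref{norm} requires $2,\frac72,4,8,8$.
\end{itemize}

It remains to prove that the five surfaces exist and are unique. We include the markings needed later.

\begin{definition}
The \emph{type} of a big surface $Y$ is the triple $(\Pic Y,K_Y,\NE(Y))$. Given a type $\tau$ with lattice $\Lambda$, a \emph{marked surface of type $\tau$} is a big surface $Y$ with an isometry $\Lambda\cong\Pic Y$ which respects the canonical classes and the cones.
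\end{definition}

A type determines the classes of the negative curves. Indeed, an extremal ray of negative square contains only one class $E$ with $E^2+K\cdot E=-2$.

\begin{proposition}\label{seeds}
Each $\Sigma_i$ exists and is unique up to isomorphism. Let $k$ be its field in Table \ref{main_table}. There is a model over $k$ on which all negative curves are defined over $k$. Base change of this model gives a bijection from the embeddings $k\to\C$ to the isomorphism classes of marked surfaces of the type of $\Sigma_i$.
\end{proposition}

\begin{proof}
Here $m=3,4,5,5,6$ respectively, so $\bar A$ is nodal. In case (ii) the second blow-up selects a branch. In case (i) no branch is selected.

Fix a sequence of contractions $S\to\pr^2$, with associated basis $h,e_j$. The same classes give such a sequence for every marked surface of this type. The curve $\bar A$ maps isomorphically onto a plane cubic, and all centers are smooth points of its strict transforms. The embedding and the centers are determined by the restrictions of $h$ and the $e_j$ to $\bar A$. Given a branch, identify the smooth locus of $\bar A$ with $\C^*$ so that the first center is $1$. These data then amount to the values of $\varphi$ on the basis $h-3e_1$, $e_j-e_1$ of $Q$, and the values can be prescribed arbitrarily.

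This proves existence, over $\Q(\zeta_m)$. It also shows that $S$, with its marking, $\bar A$ and a branch, is determined by $\varphi$ and has no nontrivial automorphism. Galois conjugation preserves types and permutes the faithful characters of $Q/\Z R$ transitively. So the marked surfaces correspond to the faithful characters in case (ii), and to the pairs $\{\varphi,\varphi^{-1}\}$ in case (i). In case (i) we have $\varphi\ne\varphi^{-1}$, so the marked surface again has no nontrivial automorphism. It therefore descends from $\Q(\zeta_5)$ to $\Q(\sqrt5)$.

Finally, in each case only one simple root has coefficient $m$ in the highest root. Hence the Picard lattices of any two of our surfaces $S$ with the same $R$ can be identified so that the characters $\varphi$ agree. The Weyl group of $R$ fixes $\varphi$, so we may also match the $(-2)$-curves. The $(-1)$-curves then match by Lemma \ref{exc}. By the preceding paragraph the surfaces are isomorphic, compatibly with $\bar A$ and the branches.
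\end{proof}

This completes the proof of Theorem \ref{structure}.

\section{Families of del Pezzo surfaces}\label{families}

\begin{thm}\label{family}
Let $\tau$ be the type of a big surface, with lattice $\Lambda$. Contract simple curves until none is left, and let $k$ be the field attached to the resulting surface. There are a smooth geometrically irreducible $k$-rational variety $U$, a smooth projective family $\cY\to U$ over $k$, and a homomorphism $\Lambda\to\Pic\cY$ with the following properties.
\begin{enumerate}
\item The marked surfaces of type $\tau$ are exactly the fibers over the points of $U_\iota(\C)$, where $\iota$ runs through the embeddings $k\to\C$.
\item The embedding $\iota$ is determined by the marked surface, and it is constant in connected families of marked surfaces of type $\tau$.
\end{enumerate}
In particular, the marked surfaces of type $\tau$ form $1$, $2$ or $4$ irreducible families, and these are Galois conjugate.
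\end{thm}

\subsection{Recognizing the type}

\begin{lemma}\label{recognize}
Let $\tau$ be a type of rank at least $3$. Let $Y$ be a smooth rational surface with an isometry $\Lambda\cong\Pic Y$ preserving $K$. If the classes of the negative curves of $\tau$ are represented by irreducible curves on $Y$, then $Y$ is a marked surface of type $\tau$.
\end{lemma}

\begin{proof}
The cone $\mathcal C$ of $\tau$ is contained in $\NE(Y)$. A class in the dual cone of $\mathcal C$ lies in $\mathcal C$, since nef classes are pseudoeffective. It is thus a nonnegative combination of the given curves, and it is nonnegative on each of them. So it is nef on $Y$. By duality $\NE(Y)=\mathcal C$.
\end{proof}

\begin{lemma}\label{datum}
An isomorphism between the lattice data of two rational del Pezzo surfaces is an isomorphism between the types of their minimal resolutions $Y,Y'$.
\end{lemma}

\begin{proof}
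This is immediate for $\rho\le2$, so let $\rho\ge3$. The isomorphism preserves $P$ by Remark \ref{model}. A $(-1)$-curve $C$ on $Y$ satisfies $\chi(C)=1$ and $P\cdot(K-C)<0$. By Riemann--Roch its class is effective on $Y'$. Hence $\NE(Y)\subset\NE(Y')$, and equality follows by symmetry.
\end{proof}

\subsection{Construction of the families}

\begin{proof}[Proof of Theorem \ref{family}]
We use induction on the number of contractions, and we also prove that the generic fiber of $\cY\to U$ is rational over $k(U)$. If there is no contraction, take $U=\operatorname{Spec}k$ and use Theorem \ref{structure} and Proposition \ref{seeds}. The model of $\Sigma_i$ is $k$-rational and its Picard classes are defined over $k$, because all its negative curves are defined over $k$.

Let $C$ be the first simple curve, $\tau'$ the type obtained by contracting it, and $\cY'\to U'$ the family for $\tau'$. Let $T'$ be the set of images of the members of $N$ which meet $C$. It consists of at most two negative curves of $\tau'$, and if there are two, their intersection number is one. Each class in $T'$ has $h^0=1$ on every fiber. By Grauert's theorem it defines a smooth family of curves in $\cY'$.

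Let $W$ be the intersection of these families, or $W=\cY'$ if $T'=\emptyset$. Then $W$ is smooth and geometrically irreducible. It is $k$-rational by induction if $|T'|$ is $0$ or $2$.

If $T'=\{E\}$, the generic fiber of $W\to U'$ is a conic. To see that $W$ is $k$-rational it suffices to find a class of odd degree on $E$. If there were none, unimodularity would give $E=2B$. Adjunction then gives $B^2+K\cdot B=-1-B^2\ge0$, so $K+B$ is effective by Riemann--Roch. But a nonzero nef divisor orthogonal to $E$ is negative on $K+B$ by (F1), a contradiction.

Blow up $\cY'\times_{U'}W$ along its tautological section. Every marked surface of type $\tau$ is a complex fiber of the resulting family over $W$, for some $\iota$. Let $U\subset W$ be the set of points at which all classes of negative curves of $\tau$ are represented by smooth geometrically irreducible curves.

We claim that $U$ is open. Let $w\in U$. The classes of $N$ are effective on all fibers by construction. The class of a $(-1)$-curve has $\chi=1$, and $h^2=0$ near $w$, so it is effective near $w$. By semicontinuity each of these finitely many classes has $h^0=1$ near $w$. It therefore defines a flat family of divisors, which is smooth with connected fibers near $w$. This proves the claim.

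Let $\cY\to U$ be the restricted family. Lemma \ref{recognize} gives (1), and the generic fiber is rational by construction. For (2), contract the chosen simple curves in the family. The embedding is determined by $\varphi$, or by $\{\varphi,\varphi^{-1}\}$, on the last surface. This invariant varies continuously and takes finitely many values.
\end{proof}

\begin{proof}[Proof of the first assertion of Theorem \ref{torelli}, and of Corollary \ref{fields}]
Fix a lattice datum that occurs. By Lemma \ref{datum} and Remark \ref{model}, the minimal resolutions of the del Pezzo surfaces with this datum are exactly the big surfaces of one type $\tau$. The fibers over one $U_\iota$ are deformation equivalent. They form a whole deformation class by Theorem \ref{family}(2), since a marking can be transported along a path in the base of any deformation. The automorphisms of $\C$ permute the embeddings $\iota$ transitively. Finally $U(k)\ne\emptyset$, because $U$ is $k$-rational, and the anticanonical model of a fiber over a $k$-point is defined over $k$.
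\end{proof}

\section{Constructions of del Pezzo surfaces}\label{constructions}

We prove Theorem \ref{existence}. Suppose first that $N$ is realized. An exceptional class $C$ is effective, and it is not supported on $N$ because $K\cdot C<0$. This gives (a). Condition (b) follows from Theorem \ref{structure} and (F4).

Now assume (a) and (b). After applying an element of $W_r$, we may suppose that the reductions use $e_r,e_{r-1},\dots,e_{q+1}$ in turn. Let $N_j\subset I_j$ ($q\le j\le r$) be the resulting configurations.

\begin{claim}\label{bigness}
A geometrically marked surface $Y$ with $\rho(Y)=j+1$, on which all classes of $N_j$ are effective, is big.
\end{claim}

\begin{proof}
Write $-K=P+\sum_{E\in N}\delta_EE$ in $I_r\otimes\Q$. Since $N$ is negative definite and $K\cdot E\ge0$, all $\delta_E$ are nonnegative. Also $P\cdot h>0$, because $h=(h-e_1-e_2)+e_1+e_2$. Let $\pi\colon I_r\to I_j$ be the projection. Then $\pi(P)^2\ge P^2>0$ and $\pi(P)\cdot h>0$, so $\pi(P)$ is big on $Y$.

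For $E\in N$, either $\pi(E)\in N_j$, or $\pi(E)$ is the projection of an exceptional class of some $I_i$ with $i\ge j$. In the second case it is the push-forward of an effective class on a blow-up of $Y$. So $\pi(E)$ is always effective, and $-K_Y=\pi(P)+\sum\delta_E\pi(E)$ is big.
\end{proof}

\begin{claim}\label{step}
If $N_j=N(Y')$ for a geometrically marked surface $Y'$, and $j<r$, then $N_{j+1}=N(Y)$ for some geometrically marked surface $Y$.
\end{claim}

\begin{proof}
Let $T\subset N_{j+1}$ be the set of classes meeting $e_{j+1}$, and put $T'=\{E+e_{j+1}:E\in T\}$. The exceptional classes in $T'$ are nonnegative on $N_j$. So by Lemma \ref{exc}, $T'$ consists of negative curves on $Y'$, and if there are two they meet once. Let $Y_0$ be the blow-up of $Y'$ at a point lying on all of them. Every class of $N_{j+1}$ is effective on $Y_0$. The center may lie on further negative curves, so we deform $Y_0$.

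Let $\{Y_t\}_{t\in B}$ be the Kuranishi family of $Y_0$. By Claim \ref{bigness} and Lemma \ref{vanishing}, we may take $B$ to be a small ball on which the Kodaira--Spencer maps are surjective. For $E\in N_{j+1}$ we have $h^2(Y_t,E)=0$ near $0$. So the cohomology of $E$ is computed by a map of vector bundles $\mathcal V^0\to\mathcal V^1$ with
\[
\operatorname{rk}\mathcal V^0-\operatorname{rk}\mathcal V^1=\chi(E)=2+E^2 .
\]
The class $E$ is effective exactly where this map is not injective. Each component of that determinantal locus has codimension at most $-E^2-1$. Let $V\ni0$ be an irreducible component of the intersection of these loci. Then $\operatorname{codim}V\le c(N_{j+1})$.

There are only countably many classes. We can therefore choose a smooth point $t\in V$, close to $0$, such that every class effective on $Y_t$ is effective over all of $V$. The surface $Y_t$ is big by Claim \ref{bigness}. Each curve of $N(Y_t)$ has $h^0=1$, so it extends to a family over a neighborhood of $t$ in $V$. Hence $T_tV$ lies in the kernel of
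\[
T_tB\to H^1(T_{Y_t})\to\bigoplus_{E\in N(Y_t)}H^1(\mathcal O_E(E)).
\]
This map is surjective by Lemma \ref{vanishing}, so
\begin{equation}\label{count}
c(N(Y_t))\le\operatorname{codim}V\le c(N_{j+1}).
\end{equation}

The $(-1)$-curve $e_{j+1}$ extends over $B$. Contracting it gives a deformation $\{Y'_t\}$ of $Y'$. Over $V$ the classes of $N_j\cup T'$ are effective, being the push-forwards of those of $N_{j+1}$. As in the proof of Theorem \ref{family}, they are represented by smooth irreducible curves for $t$ near $0$. The curves of $T'$ contain the center of $Y_t\to Y'_t$, because the classes of $T$ are effective on $Y_t$.

The strict transforms of the curves of $N_j\cup T'$ are thus distinct members of $N(Y_t)$. Each has self-intersection at most that of the corresponding class of $N_{j+1}$, with equality only if it has that class. It follows that $c(N(Y_t))\ge c(N_{j+1})$, with equality only if $N(Y_t)=N_{j+1}$. By \eqref{count} equality holds.
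\end{proof}

Starting from (b), Claim \ref{step} gives a surface $Y$ with $N(Y)=N$. It is big by Claim \ref{bigness}. Its cone of curves is generated by $N$ and by $(-1)$-curves. By (a), $P$ is nef and big, and the curves orthogonal to it are exactly those of $N$. Remark \ref{model} completes the proof of Theorem \ref{existence}. \qed

\begin{remark}\label{finite}
Condition (a) is decided by the usual Cremona reduction. For $r\ge3$ it says that $P^2>0$ and that $P$ is $W_r$-equivalent to a class $ah-\sum m_ie_i$ with $m_1\ge\dots\ge m_r>0$ and $a\ge m_1+m_2+m_3$.

Assume (a), and let $C\in I_j$ be simple for a reduction $N_j$. By (F4), $C\cdot E\ge-1$ for all $E\in N$. Hence $0<P\cdot C\le1+\sum\delta_E$. Since $P^2>0$ and $C^2=-1$, there are finitely many candidates for $C$, so (b) is also a finite test. No backtracking is needed: if $N$ is realized, every simple class is a simple curve by Lemma \ref{exc}, and every sequence of reductions can be completed.
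\end{remark}

\section{Distinction of del Pezzo surfaces}\label{distinction}

We finish the proof of Theorem \ref{torelli}. By Section \ref{families}, a lattice datum belongs to at most $[k:\Q]$ deformation classes. This number is at most two unless the contractions end at $\Sigma_4$.

\subsection{Surfaces over $\Sigma_4$}

Let $D=A+F+C$ be the anticanonical cycle on $\Sigma_4$. Here $\Delta=\frac47A+\frac27F$.

\begin{lemma}\label{off}
The blow-up $Y$ of $\Sigma_4$ at a point $p\notin D$ is not big.
\end{lemma}

\begin{proof}
Suppose that it is. Then some effective anticanonical $\Q$-divisor on $\Sigma_4$ has multiplicity greater than $1$ at $p$. It contains $\Delta$, so there is an effective $\Gamma\equiv P$ with $\mult_p\Gamma>1$. Let $\Phi$ be the member of the pencil $|-K_S|$ through $p$. It misses the node of $\bar A$, so we regard it as a curve on $\Sigma_4$. We have $\Phi^2=1$ and $P\cdot\Phi=\frac37$.

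If $\Phi$ is irreducible and has coefficient $a$ in $\Gamma$, then $a\le\frac37$ and $\mult_p\Gamma\le2a+(\frac37-a)<1$. So $\Phi$ is reducible. It is then a cycle $\Theta+E_1+\dots+E_4$, where the $E_i$ form one of the $A_4$ chains and $\Theta$ is a $(-1)$-curve.

Write $\Gamma=a\Theta+\sum a_iE_i+\Gamma'$, where $\Gamma'$ contains no component of $\Phi$. Put $w=\Gamma'\cdot\Phi=\frac37-a\ge0$. The entries of the inverse Cartan matrix of $A_4$ are at most $\frac65$, so the equations $\Gamma\cdot E_i=0$ give $a_i\le a+\frac65w$. Unless $p$ lies on two of the $E_i$, we obtain
\[
\mult_p\Gamma\le2a+\tfrac65w+w\le\tfrac{11}5\cdot\tfrac37<1 .
\]

By symmetry we may now assume that $p=E_1\cap E_2$ or $p=E_2\cap E_3$. We have $K_Y^2=-2$, and $H^0(T_Y)=0$ by Proposition \ref{nofields}. So $c(N(Y))\le14$ by Lemma \ref{vanishing}. The strict transforms of $N(\Sigma_4)$ already contribute $14$, so they form all of $N(Y)$.

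Let $\Delta_0$ be the $\Q$-divisor supported on $N(Y)$ such that $P_0=-K_Y-\Delta_0$ is orthogonal to $N(Y)$. Its coefficient is $\frac47$ on $A$ and at most $\frac37$ elsewhere. In the two cases
\[
P_0^2=-2+\tfrac87+\tfrac13+\tfrac37<0,\qquad P_0^2=-2+\tfrac87+\tfrac25+\tfrac25<0 .
\]
So $P_0\cdot L<0$ for some irreducible curve $L\notin N(Y)$. The negative part of $-K_Y$ contains $\Delta_0$ by the negativity lemma, and therefore it has $L$ as a component. By Lemmas \ref{face} and \ref{vanishing}, $L$ is a simple $(-1)$-curve. Then $P_0\cdot L\ge1-\frac47-\frac37=0$, a contradiction.
\end{proof}

\begin{proposition}
Every big surface dominating $\Sigma_4$ is obtained by successively blowing up nodes of the reduced total transform of $D$. Two such surfaces of the same type are isomorphic.
\end{proposition}

\begin{proof}
Let $Y$ be obtained from $\Sigma_4$ by blowing up nodes, and let $\sum D_j$ be its anticanonical cycle. By Lemma \ref{off}, the blow-up of $Y$ at a point outside the cycle is not big. It remains to exclude the smooth points of the cycle.

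There are integral classes $x_j$ in the positive cone of $Y$ with $x_j\cdot D_j=1$ and $x_j\cdot D_i=0$ for $i\ne j$. Indeed, on the first blow-up of $S$ the cycle is $A+F$, and we take $A+2F$ and $2A+3F$, of squares $1$ and $3$. When a point of $D_i\cap D_j$ is blown up, with exceptional curve $G$, we pull back the old classes and add $x_i+x_j-G$. This class has square at least $3$ by the Hodge index theorem, and it is positive on $x_i$.

Now blow up a smooth point of the cycle lying on $D_j$, with exceptional curve $G$. The strict transform of the cycle is anticanonical. The nonzero class $x_j-G$ has nonnegative square and is orthogonal to all its components. By the Hodge index theorem the strict transform supports no class of positive square, so it is not big. This proves the first assertion.

The type determines a contraction to $\Sigma_4$ and the sequence of nodes to be blown up. By Proposition \ref{seeds}, any two copies of $\Sigma_4$ are isomorphic. An isomorphism preserves the $(-4)$-curve $A$, its neighbor $F$, and $C\sim-K-A-F$. It therefore preserves each node and lifts to the blow-ups.
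\end{proof}

Hence a lattice datum never belongs to more than two deformation classes.

\subsection{A conjugate pair}

\begin{proposition}
There are two del Pezzo surfaces of Picard number one, with singular points $\frac1{13}(1,6)$ and $\frac1{11}(1,7)$ and with $K^2=\frac1{143}$, which have isomorphic lattice data and are not deformation equivalent. They are defined over $\Q(\sqrt5)$ and are Galois conjugate.
\end{proposition}

\begin{proof}
Let $E_1,\dots,E_4$ and $E'_1,\dots,E'_4$ be the $A_4$ chains on $\Sigma_3$. Number them so that $\omega_{E_1}+\omega_{E'_2}\in Q$. This weight has norm $2$. By Subsection \ref{periods} it gives a $(-1)$-curve $L$ which meets $A$, $E_1$ and $E'_2$ once each, and no other member of $N(\Sigma_3)$. Let $Y$ be the blow-up at $L\cap E'_2$, with exceptional curve $G$. Then $\rho(Y)=11$, and $Y$ contains the disjoint chains
\[
A,L,E_1,E_2,E_3,E_4\qquad\text{and}\qquad E'_1,E'_2,E'_3,E'_4,
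\]
with continued fractions $[3,2,2,2,2,2]=\frac{13}6$ and $[2,3,2,2]=\frac{11}7$.

Let $P=-K_Y-\Delta$ be the projection of $-K_Y$ to the orthogonal complement of these ten curves. The coefficients of $\Delta$ are $\frac1{13}(6,5,4,3,2,1)$ and $\frac1{11}(3,6,4,2)$. Hence
\[
P^2=-1+\tfrac6{13}+\tfrac6{11}=\tfrac1{143},\qquad P\cdot G=1-\tfrac5{13}-\tfrac6{11}=\tfrac{10}{143}.
\]
The orthogonal complement has rank one. It is spanned by the projection of an ample class, which is positive on every other curve. Since $P\cdot G>0$, the class $P$ is a positive multiple of this projection. So $Y$ is big, and it is the minimal resolution of a del Pezzo surface with the stated invariants.

The curve $G$ is simple, and its image point is determined by the marked surface $\Sigma_3$. By Theorem \ref{family} there are exactly two marked surfaces of this type. They are conjugate over $\Q(\sqrt5)$ and lie in different families. The weighted graph of $N(Y)$ has no symmetry, and $N(Y)$ and $K_Y$ span $\Pic Y\otimes\Q$. So the lattice datum has no nontrivial automorphism, and the two families remain distinct when the markings are forgotten.
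\end{proof}

This completes the proof of Theorem \ref{torelli}. Both surfaces are real, so Galois conjugation cannot be replaced by complex conjugation in that theorem.

\end{document}
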